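\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On $p$-adic modularity of characters in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
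We extend the $p$-adic modularity of characters of vertex operator algebras from elliptic curves to curves of any genus $g\geq 2$, for every odd prime $p$. We define $p$-adic modular forms of genus $g$ in the manner of Serre, as limits of Schottky expansions, and prove an analogue of a theorem of Katz: these forms are the functions on a moduli space of integral projective structures, whose reduction modulo $p$ is the tower of dormant $\PGL_2$-opers. The genus $g$ characters of the $p$-adic Heisenberg algebra, and of holomorphic vertex operator algebras such as the Moonshine module, are forms of this kind. Our main result is that over a dense open subset of moduli, the genus $g$ character map of the $p$-adic Heisenberg algebra is surjective. We also show that the character of the conformal vector is algebraic modulo $p$, with degree given by the Verlinde formula.
\end{abstract}
\maketitle
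\tableofcontents

\section{Introduction}
A vertex operator algebra (VOA) attaches to each of its states a character in every genus. In genus one these characters are graded traces, and they tend to be modular or quasimodular forms. Their $p$-adic theory began with the work of Franc and Mason \cite{FM1}, who completed the rank one Heisenberg VOA $S_{\alg}$ to a $p$-adic VOA $S$ and showed that the normalized character map extends to a map from $S$ to Serre's ring of $p$-adic modular forms \cite{Serre}. In \cite{FM2} they found large parts of the image, stated the expectation that the map is onto, and asked for a geometric account of $p$-adic characters from the point of view of Katz. Surjectivity in genus one has recently been proved by Barake, Franc, Mason and Nasserden \cite{BFMN}. By Katz's theorem on divided congruences \cite{Katz1}, this says that the characters of the free boson are exactly the functions on the Igusa tower.

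As far as we know, no such theory has been available in genus $g\geq2$. The Igusa tower parametrizes trivializations of the formal group of an elliptic curve, and the proof in \cite{BFMN} rests on the group law. A curve of higher genus has neither. The purpose of this paper is to identify the right target for the character map in every genus, and to prove that the map is onto. The Igusa tower is replaced by an object from $p$-adic Teichm\"uller theory, the tower
\[
\cdots\longrightarrow\cD_2\longrightarrow\cD_1\longrightarrow \cM_g\otimes\FF_p
\]
of moduli spaces of \emph{dormant opers}.

We describe the setting briefly; details are in Section \ref{SN}. Throughout, $p$ is an odd prime and $g\geq 2$. The role of the Tate curve is played by the Schottky curve, which is defined over a power series ring $T$. A state $v$ of a VOA $V$ has a genus $g$ one-point function $Z_V(v)$, and its \emph{normalized character} is
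\[
f_V(v)=Z_V(v)/Z_V(\bone).
\]
Since $v$ is inserted at a point, and the Schottky coordinate is only defined up to $\PGL_2$, the natural base is the moduli scheme $\cM$ of curves with a point and a $2$-jet of a coordinate. We work on its affine open subsets $U=\Spec R$ that meet the special fibre, and call these \emph{charts}. A statement holds for \emph{small} charts if it holds for all charts contained in some fixed one.

A \emph{classical form} on $U$ is a regular function on the space of projective connections on the curves parametrized by $U\otimes\QQ_p$. Locally it is a polynomial in $3g-3$ accessory parameters. Evaluating it on the projective connection of the Schottky uniformization gives its \emph{expansion}, which turns out to lie in $\Frac T$. Following Serre, we define the ring $M_p(U)$ of \emph{$p$-adic modular forms of genus $g$} to be the completion of the ring of these expansions for the $p$-adic Gauss norm. Let $M_p^\circ(U)$ be its unit ball. Our first result is the analogue of Katz's theorem.

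\begin{thm}\label{t:katz}
The following hold for every chart $U=\Spec R$.
\begin{enumerate}
\item On $R$-algebras in which $p$ is nilpotent, $M_p^\circ(U)$ represents the functor of projective structures (Definition \ref{d:proj}) on the universal curve.
\item $M_p^\circ(U)/p$ is the union of the coordinate rings of the schemes $\cD_N\times_{\cM_g}U$.
\end{enumerate}
\end{thm}

Let $\hat R$ be the $p$-adic completion of $R$. As $M_p(U)$ is an $\hat R$-algebra, we allow states to have coefficients in $\hat R$ and put $S(U)=\hat R\,\hat\otimes\, S$. The space $\hat V(U)$ is defined in the same way for other VOAs. The main result of the paper is the following.

\begin{thm}\label{t:main}
Let $U$ be a chart whose special fibre parametrizes ordinary curves.
\begin{enumerate}
\item The genus $g$ character map of the Heisenberg algebra extends to a continuous $\hat R$-linear map $\hat f\colon S(U)\to M_p(U)$.
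\item If $U$ is small, then $\hat f$ is surjective.
\item For the Heisenberg algebra of any rank $d\geq2$, the character map is surjective without the assumption that $U$ is small.
\end{enumerate}
\end{thm}

Thus the whole tower of dormant opers, together with a flat lift of it to $\ZZ_p$, can be recovered from the free boson. The same ring governs holomorphic VOAs.

\begin{thm}\label{t:hol}
Let $V$ be a holomorphic VOA with a self-dual $\ZZ_{(p)}$-form. The following hold for small charts $U$.
\begin{enumerate}
\item The character of each $v\in V$ is the expansion of a classical form, and $f_V$ extends to a continuous map $\hat V(U)\to M_p(U)$.
\item If $V$ is the Moonshine module or the VOA of an even unimodular lattice, then the character map of $V\otimes V$ is surjective onto $M_p(U)$.
\end{enumerate}
\end{thm}

Here is a concrete consequence.

\begin{cor}\label{c:verlinde}
Let $V$ be a Heisenberg algebra or as in Theorem \ref{t:hol}. The reduction modulo $p$ of the character of any integral state is algebraic over the function field of $\cM\otimes\FF_p$. If $p>2\max(g-1,2)$ and $p$ does not divide the central charge, then for the conformal vector the degree is exactly
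\begin{equation}\label{eq:verlinde}
\frac{p^{g-1}}{2^{2g-1}}\sum_{j=1}^{p-1}\Big(\sin\frac{\pi j}{p}\Big)^{2-2g}.
\end{equation}
\end{cor}

For $S_{\alg}$ this character is the Poincar\'e series $\frac12\sum_{\gamma\neq1}\gamma'(0)/\gamma(0)^2$ over the Schottky group. When $g=2$ its degree is $(p^3-p)/24$. Setting $g=1$ in \eqref{eq:verlinde} gives $(p-1)/2$, the degree of the first Igusa curve over the $j$-line.

Let us indicate how the proofs go. Write an algebraic coordinate $t$ in terms of a projective coordinate $z$ as $t=z+\sum b_iz^i$. We show that the $b_i$ generate the coordinate ring of the moduli scheme of projective structures over $\ZZ_p$. For the Schottky coordinate they are integral, and Theorem \ref{t:katz} follows from this and the geometry of $\cD_N$. The difficulty in Theorem \ref{t:main} is that the character map is not multiplicative. Wick's formula produces sums over matchings, and we need single products. We deal with this in two steps. First, modulo $p$ new generators appear among the $b_i$ only in widely separated triples. This allows us to isolate one matching, and so to handle all but finitely many of the $b_i$. Second, modes $h(-m)$ whose indices have different $p$-adic valuations behave modulo $p$ like independent bosons with Frobenius-twisted propagators. These supply the remaining generators at a bounded cost in norm.

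We rely on the results of Mochizuki \cite{Mochizuki} and Wakabayashi \cite{W1,W2,W3} on $\cD_N$, which are stated as Theorem \ref{t:dormant}. Gieseker \cite{Gieseker} already used Schottky groups in characteristic $p$ to construct bundles that descend along all powers of Frobenius, and liftings of dormant opers on a general curve to characteristic $p^N$ are constructed in \cite{W2}. Over $\mathbf{C}$, higher genus characters in Schottky coordinates are studied by Tuite and Welby \cite{TW} and by Carpi and Codogni \cite{CC}.

Our surjectivity statements are local on moduli, and on unit balls they hold up to a fixed power of $p$. We do not know whether Theorem \ref{t:main}(2) holds on every ordinary chart, or whether a single copy of $V$ suffices in Theorem \ref{t:hol}(2). We do not treat $p=2$.

Section \ref{SN} collects background. Section \ref{Sproj} develops projective structures over an arbitrary base and proves Theorem \ref{t:katz}. In Section \ref{Schar} we show that characters are $p$-adic modular forms and deduce Corollary \ref{c:verlinde}. The two steps described above occupy Sections \ref{Smodp} and \ref{Ssurj}.

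\section{Background and notation}\label{SN}

\subsection{Framed curves}
Unless called stable, a curve over a ring is smooth and projective with geometrically connected fibres of genus $g$. Its sheaf of differentials is $\Omega$. A \emph{frame} on a curve is a section $x$ together with a formal coordinate at $x$, given modulo its cube. Framed curves without nontrivial automorphisms are classified by a smooth $\ZZ_p$-scheme $\cM$ of relative dimension $3g$. The map $\cM\to\cM_g$ is smooth with geometrically irreducible fibres.

For a chart $U=\Spec R$, the ring $\bar R=R/p$ is a domain. We write $(C,x)$ for the universal pointed curve over $R$, and we fix a formal coordinate $t$ at $x$ that lifts the frame. The chart is \emph{ordinary} if the Cartier operator is bijective on $H^0(\Omega)$ at every geometric point of $\Spec\bar R$. The generic curve in characteristic $p$ is ordinary, so small charts are ordinary.

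\subsection{The Schottky curve}\label{SSschottky}
Let $a\neq a'$ range over $\{\pm1,\dots,\pm g\}$ and set
\[
T=\ZZ_p[w_a^{\pm1},(w_a-w_{a'})^{-1}][\![\rho_1,\dots,\rho_g]\!],\qquad \fr=(\rho_1,\dots,\rho_g).
\]
The localization $T_{(p)}$ is a discrete valuation ring, and it defines the Gauss norm on $\Frac T$. Let $\hat T$ be its completion. Let $K$ be the completion of $\Frac T$ for the $\fr$-adic valuation. With $\rho_{-a}=\rho_a$, the transformations
\[
\gamma_az=w_{-a}+\frac{\rho_a}{z-w_a},\qquad \gamma_{-a}=\gamma_a^{-1},
\]
generate a Schottky group $\Gamma\subseteq\PGL_2(K)$.

By Mumford \cite{Mumford} and Ichikawa \cite{Ichikawa} there is a stable curve over $T$, smooth where $\rho_1\cdots\rho_g\neq0$, with the following properties. Modulo $\fr$ it is $\PP^1$ with $w_a$ and $w_{-a}$ identified, and $\rho_a$ is the smoothing parameter of the corresponding node. Away from the nodes its $\fr$-adic completion is that of $\PP^1\setminus\{w_a\}$. Over $K$ it is the quotient by $\Gamma$ of the domain of discontinuity. (Ichikawa uses fixed points and multipliers, which differ from our parameters by an invertible substitution.)

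In particular $z$ is a formal coordinate, defined over $T$, along the section $z=0$, and it gives a frame. The $w_a$ and $\rho_a$ are coordinates on the universal deformation of the framed nodal curve, so the classifying map is flat. It therefore takes the prime $pT$ to the generic point of $\cM\otimes\FF_p$. For every chart we obtain a map $R\to T_{(p)}$ that is injective modulo $p$. Hence $\hat R$ is a closed subring of $\hat T$, and $\hat T\cap\hat R[1/p]=\hat R$.

The normalized bidifferential of the second kind on $C_K$ is
\begin{equation}\label{eq:B}
B=\sum_{\gamma\in\Gamma}\frac{d(\gamma z_1)\,dz_2}{(\gamma z_1-z_2)^2}
=\Big(\frac1{(z_1-z_2)^2}+\sum_{m,l\geq1}B_{ml}z_1^{m-1}z_2^{l-1}\Big)dz_1dz_2 .
\end{equation}
It is symmetric, and its only pole is along the diagonal.

\subsection{Dormant opers}
Let $X$ be a curve over an $\FF_p$-algebra, with $N$-fold relative Frobenius $F^N\colon X\to X^{(N)}$. A \emph{dormant oper of level $N\geq1$} is a $\PP^1$-bundle $P_N$ on $X^{(N)}$ together with a section $\sigma$ of $F^{N*}P_N$ that is everywhere transverse to the canonical connection. By Cartier descent these are the dormant $\PGL_2^{(N)}$-opers of \cite{W2}. Over an algebraically closed field they are equivalent to Hoshi's Frobenius-projective structures \cite{Hoshi}. Let $\cD_N$ be the moduli stack of curves with such a structure, and put $\cD_0=\cM_g\otimes\FF_p$.

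\begin{thm}[Mochizuki, Wakabayashi]\label{t:dormant}
The following hold.
\begin{enumerate}
\item[(a)] $\cD_N$ is smooth of pure dimension $3g-3$, and $\cD_N\to\cD_0$ is representable, finite and generically \'etale.
\item[(b)] $\cD_N$ is irreducible.
\item[(c)] If $p>2\max(g-1,2)$, the degree of $\cD_1\to\cD_0$ is \eqref{eq:verlinde}.
\end{enumerate}
\end{thm}

For $N=1$, parts (a) and (b) are in \cite[Chapter II]{Mochizuki}. In general (a) is proved in \cite{W2} and (b) in \cite{W3}. Part (c) is \cite{W1}.

Given a chart, let $A_N$ be the coordinate ring of $\cD_N\times_{\cM_g}U$. It is a smooth domain, finite and generically \'etale over $A_0=\bar R$.

\subsection{Vertex operator algebras and their characters}\label{SSvoa}
We consider two kinds of VOAs $V$ over $\QQ_p$, each with a lattice $V^\circ$. The first are the Heisenberg algebras $S_{\alg}^{\otimes d}$, where
\[
S_{\alg}=\QQ_p[h(-1),h(-2),\dots],\qquad [h(m),h(n)]=m\delta_{m+n,0},
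\]
and the lattice is spanned by the monomials. Products of states in $S_{\alg}$ are taken in this polynomial ring. We call $m_1,\dots,m_r$ the \emph{indices} of the monomial $h(-m_1)\cdots h(-m_r)$, and we call the monomial \emph{even} if $r$ is even. The even monomials span a subVOA $S_{\alg}^+$.

For the second kind, start with a complex VOA that is rational, $C_2$-cofinite, of CFT type, and has itself as its only simple module. Suppose it has a graded $\ZZ_{(p)}$-form that contains $\bone$ and the conformal vector $\omega$, is closed under all products, and is self-dual for the invariant form with $(\bone,\bone)=1$. We obtain $V^\circ$ and $V$ by extending scalars, and simply call $V$ \emph{holomorphic}. Examples are the VOAs of even unimodular lattices \cite{Borcherds} and the Moonshine module \cite{BR}. For both kinds we set $\hat V(U)=(\hat R\,\hat\otimes\,V^\circ)[1/p]$.

We say that $V$ \emph{contains an even boson} if there is an embedding $S_{\alg}^+\subseteq V$ that commutes with $L(n)$ for $n\geq0$ and takes monomials into $V^\circ$. Heisenberg algebras have this property. So does the VOA of an even unimodular lattice $\Lambda$, since $\Lambda\otimes\ZZ_p$ contains a vector $h$ of norm one. So does the Moonshine module. Its $\ZZ[1/2]$-form contains the even part of the $\ZZ[1/2]$-form of the Leech lattice VOA, and we may take $h$ to be half of a vector of norm four.

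The genus $g$ one-point function of $v\in V$ is \cite{TW}
\[
Z_V(v)=\sum_{u_1,\dots,u_g}\Big(\bone,\ \prod_{a=1}^gY(u_a,w_a)Y(u_a^*,w_{-a})\,v\Big)\prod_{a=1}^g\rho_a^{\operatorname{wt}u_a}.
\]
Here each $u_a$ runs over a homogeneous basis, $u_a^*$ is the dual basis vector, and matrix coefficients are read as rational functions. For $g=1$ this recovers the usual graded trace after a M\"obius change of coordinate. The normalized character satisfies $f_{V\otimes V'}(v\otimes v')=f_V(v)f_{V'}(v')$. For $S_{\alg}$ it is given by Wick's formula \cite[Section 7]{TW}:
\begin{equation}\label{eq:wick}
f\big(h(-m_1)\cdots h(-m_r)\big)=\sum_{\pi}\prod_{\{i,j\}\in\pi}B_{m_im_j},
\end{equation}
where $\pi$ runs over the perfect matchings of $\{1,\dots,r\}$.

\section{Integral projective structures}\label{Sproj}

\subsection{The moduli scheme}
Recall that a \emph{stratification} on a bundle $P$ over a curve $X$ is an isomorphism between its two pullbacks to the formal neighbourhood of the diagonal, which is the identity on the diagonal and satisfies the cocycle condition. It trivializes $P$ on the formal neighbourhood $\hat X_y$ of any point $y$, with values in any algebra over the base. A section $\sigma$ of $P$ then becomes a \emph{developing map} $\hat X_y\to P_y$.

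\begin{dfn}\label{d:proj}
A \emph{projective structure} on $X$ is a stratified $\PP^1$-bundle $P$ with a section $\sigma$, such that each developing map is an isomorphism onto the formal neighbourhood of $\sigma(y)$ in $P_y$.
\end{dfn}

The group $\PGL_2$ acts simply transitively on the $2$-jets at $y$ of \'etale maps to $\PP^1$. Hence projective structures have no automorphisms. Moreover, on a base change of $C$ the frame determines an identification $P_x=\PP^1$ for which the developing map is a coordinate $z\equiv t\pmod{t^3}$. We define functions $b_i$ of the projective structure by
\begin{equation}\label{eq:b}
t=z+\sum_{i\geq3}b_iz^i.
\end{equation}

\begin{prop}\label{p:rep}
Projective structures on the base changes of $C$ are represented by an $R$-algebra $A$, which is generated by the $b_i$. The ring $A[1/p]$ is the ring of classical forms on $U$.
\end{prop}
\begin{proof}
For $\ell\geq2$ let $Y_\ell\to C$ be the bundle of $\ell$-jets of \'etale maps to $\PP^1$, modulo $\PGL_2$. Then $Y_2=C$, and $Y_\ell\to Y_{\ell-1}$ is a torsor under the pullback of $\Omega^{\ell-1}$. The limit $Y$ of the $Y_\ell$ is stratified, because infinitesimally close points have the same formal neighbourhood. The developing maps of a projective structure form a horizontal section of $Y$. Conversely, pulling back the $\PGL_2$-torsor of jets along a horizontal section gives a stratified torsor, and evaluation of jets is a section of the associated $\PP^1$-bundle. These constructions are mutually inverse.

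Let $H_\ell$ be the functor of sections of $Y_\ell$. As $H^1(\Omega^k)=0$ for $k\geq2$, the map $H_\ell\to H_{\ell-1}$ is a torsor under the vector bundle $H^0(\Omega^{\ell-1})$. So $H_\ell$ is an affine $R$-scheme. Horizontality asks that certain pairs of maps, from infinitesimal neighbourhoods of the diagonal to the $Y_\ell$, be equal. These neighbourhoods are flat and projective over $R$, so this is a closed condition. It defines a closed subscheme $\Spec A$ of $\varprojlim H_\ell$.

Fix $\ell$ and put $n=(\ell-1)(2g-2)$. For $k\leq\ell-1$ the restriction $H^0(\Omega^k)\to\Omega^k/t^{n+1}$ is injective on every fibre, for reasons of degree. Ascending the tower of torsors, we find that $H_\ell$ is a closed subscheme of the scheme of sections of $Y_\ell$ over $\Spec R[t]/t^{n+1}$. For a horizontal section, the $\ell$-jet at the point $t=\epsilon$ with $\epsilon^{n+1}=0$ is $z(\epsilon+\delta)$ modulo $\delta^{\ell+1}$. This depends only on $z$ modulo $t^{n+\ell+1}$. Since $n+\ell\leq(2g-1)\ell$, we conclude that
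\begin{equation}\label{eq:bound}
\text{the image of }\mathcal O(H_\ell)\text{ in }A\text{ lies in }R[\,b_i: i\leq(2g-1)\ell\,].
\end{equation}
So the $b_i$ generate $A$. Finally, over a $\QQ$-algebra a stratification on a curve is the same as a connection, and Definition \ref{d:proj} becomes the classical notion of a projective connection.
\end{proof}

\subsection{Reduction modulo $p$}
Put $\bar A=A/p$, and let $\bar A_{<n}$ be the $\bar R$-subalgebra generated by the $b_i$ with $i<n$.

\begin{prop}\label{p:modp}
We have $\bar A=\bigcup_NA_N$. Moreover:
\begin{enumerate}
\item[(a)] $A_{N+1}$ is locally free over $A_N$ of rank at most $p^{3g-3}$, for all $N\geq0$;
\item[(b)] if $N\geq1$ and $q=p^N$, then $\bar A_{<q}\subseteq A_N\subseteq\bar A_{<(2g-1)q}$.
\end{enumerate}
\end{prop}
\begin{proof}
For a curve $X$ in characteristic $p$, the scheme $X\times_{X^{(N)}}X$ is the $(q-1)$-th infinitesimal neighbourhood of the diagonal. A stratification is therefore a compatible system of descent data along the faithfully flat maps $F^N$. This gives $\bar A=\varinjlim A_N$. The transition maps are finite maps between smooth domains of the same dimension, so they are faithfully flat, and in particular injective.

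They are also generically \'etale. Hence the rank in (a) is the number of ways to raise the level of a geometric generic point of $\cD_N$. For $N\geq1$ this is the number of connections on $P_N$ with zero $p$-curvature. We claim that $H^0(\ad P_N)=0$. A section is a vertical vector field on $P_N$. Its value along $\sigma$ is a vector field on $X$ by transversality, and hence is zero. So the section vanishes on a subscheme of length $q\geq3$ of each fibre $\PP^1$, which proves the claim. By Riemann--Roch the connections on $P_N$ form an affine space of dimension $3g-3$. For $N=0$ we use instead the space of all opers, which is an affine space of the same dimension of connections on a fixed bundle. In both cases the $p$-curvature is given by polynomials of degree at most $p$, and there are finitely many common zeros. B\'ezout's inequality gives (a).

A dormant oper of level $N$ determines the developing maps to order $q-1$. This gives the first inclusion in (b), and a map $\Spec A_N\to H_{q-1}$. That map is a monomorphism. Indeed, the bundle $F^{N*}P_N$ and $\sigma$ are recovered from the torsor of jets as before. For $y,y'$ in one fibre of $F^N$, the descent isomorphism $P_y\cong P_{y'}$ is the only one compatible with the two embeddings of that fibre, because $q\geq3$. A finite monomorphism is a closed immersion, so the second inclusion follows from \eqref{eq:bound}.
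\end{proof}

\subsection{The expansion principle}
The local branches of the Schottky coordinate $z$ on $C_K$ differ by M\"obius transformations. Their Schwarzian derivatives thus define a projective connection, which is algebraic by rigid GAGA, and whose developing map at $x$ is $z$. By Proposition \ref{p:rep} it corresponds to a homomorphism $A\to K$. This is the expansion map of the Introduction.

\begin{thm}\label{t:expansion}
The expansion map takes $A$ into $T_{(p)}$, and $A/p^m\to T_{(p)}/p^m$ is injective for every $m\geq1$.
\end{thm}
\begin{proof}
Both $t$ and $z$ are formal coordinates along $x$ that are defined over $T_{(p)}$. So the expansions of the $b_i$ lie in $T_{(p)}$, and the first assertion follows because the $b_i$ generate $A$.

The kernel of $A_N\to T_{(p)}/p$ is a prime ideal that meets $\bar R$ in zero. As $A_N$ is a domain and is integral over $\bar R$, the kernel is zero. By Proposition \ref{p:modp} this settles $m=1$. If the expansion of $\mu\in A$ is divisible by $p^m$, then $\mu=p\mu'$ by the case $m=1$, and the expansion of $\mu'$ is divisible by $p^{m-1}$. Induction finishes the proof.
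\end{proof}

\begin{proof}[Proof of Theorem \ref{t:katz}]
Let $\hat A$ be the $p$-adic completion of $A$. By Theorem \ref{t:expansion} it embeds isometrically in $\hat T$. Therefore
\begin{equation}\label{eq:ball}
M_p(U)=\hat A[1/p],\qquad M_p^\circ(U)=\hat T\cap\hat A[1/p]=\hat A .
\end{equation}
Now apply Propositions \ref{p:rep} and \ref{p:modp}.
\end{proof}

From now on we identify elements of $\hat A[1/p]$ with their expansions.

\section{The character map in genus $g$}\label{Schar}

\subsection{Change of coordinate}
In this subsection the $b_i$ in \eqref{eq:b} are indeterminates, and $b_i$ has weight $i-1$. Write $t=\exp(\sum_{n\geq2}e_nz^{n+1}\partial_z)z$. Then $e_n$ is homogeneous of weight $n$, and $\QQ[e_2,e_3,\dots]=\QQ[b_3,b_4,\dots]$. The change of coordinate acts on any VOA by the locally finite operator
\[
\Theta=\exp\Big(\sum_{n\geq2}e_nL(n)\Big);
\]
see \cite[Chapter 6]{FBZ}. To describe it on $S_{\alg}$, define $G_{ml}$ and $\tilde h(-m)$ by
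\begin{align*}
\frac{t'(z_1)t'(z_2)}{(t(z_1)-t(z_2))^2}&=\frac1{(z_1-z_2)^2}+\sum_{m,l\geq1}G_{ml}z_1^{m-1}z_2^{l-1},\\
\sum_{m\geq1}\tilde h(-m)z^{m-1}&=t'(z)\sum_{m\geq1}h(-m)t(z)^{m-1}.
\end{align*}
The sum in the first line is $\partial_1\partial_2\log\frac{t(z_1)-t(z_2)}{z_1-z_2}$. So $G_{ml}$ is homogeneous of weight $m+l$, and
\begin{equation}\label{eq:G}
G_{ml}\in ml\,b_{m+l+1}+\ZZ[b_3,\dots,b_{m+l}].
\end{equation}
Also $\tilde h(-m)-h(-m)$ is a combination of the $h(-k)$, $k<m$, with coefficients in $\ZZ[b_3,\dots,b_m]$.

\begin{lem}\label{l:theta}
With $\pi$ running over all partial matchings of $\{1,\dots,r\}$, we have
\[
\Theta\big(h(-m_1)\cdots h(-m_r)\big)=\sum_\pi\prod_{\{i,j\}\in\pi}G_{m_im_j}\prod_{k\text{ unmatched}}\tilde h(-m_k).
\]
\end{lem}
\begin{proof}
We have $\Theta\bone=\bone$ and $\Theta Y(h,z)\Theta^{-1}=t'(z)Y(h,t(z))$, since $h$ is primary of weight one. Expand $\Theta Y(h,z_1)\cdots Y(h,z_r)\bone$ by Wick's theorem and take the coefficient of $\prod z_i^{m_i-1}$. A factor $(z_i-z_j)^{-2}$ with $i<j$ involves only negative powers of $z_i$, so it does not contribute.
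\end{proof}

\subsection{Arithmetic of the bidifferential}

\begin{lem}\label{l:cong}
There is a series $E\in1+z_1z_2T[\![z_1,z_2]\!]$ with $\partial_1\partial_2\log E=\sum B_{ml}z_1^{m-1}z_2^{l-1}$. Consequently:
\begin{enumerate}
\item[(a)] $B_{ml}\in\operatorname{lcm}(m,l)\,T$;
\item[(b)] if $p\nmid ml$ and $k\geq0$, then $p^{-k}B_{p^km,\,p^kl}\equiv B_{ml}^{p^k}\pmod{pT}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma$ be a reduced word of length $n\geq1$. By induction on $n$, the series $\gamma z$ lies in $w_a+\fr T[\![z]\!]$ for some $a$, and $\gamma z-\gamma0\in z\,\fr^nT[\![z]\!]$. Hence the product
\[
E=\prod_{\gamma\neq1}\frac{(\gamma z_1-z_2)\,\gamma0}{(\gamma0-z_2)\,\gamma z_1}
=\prod_{\gamma\neq1}\Big(1+\frac{z_2(\gamma z_1-\gamma0)}{(\gamma0-z_2)\,\gamma z_1}\Big)
\]
converges $\fr$-adically, and by \eqref{eq:B} it has the required property. Factor it as $E=\prod_{i,j\geq1}(1-x_{ij}z_1^iz_2^j)^{-1}$ with $x_{ij}\in T$. Then
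\[
B_{ml}=\sum_{d\mid\gcd(m,l)}\frac{ml}d\,x_{m/d,\,l/d}^{\,d},
\]
which gives (a). In the corresponding sum for $B_{p^km,p^kl}$, the terms with $p^k\nmid d$ are divisible by $p^{k+1}$. The remaining terms give (b).
\end{proof}

Let $\beta_{ml}$ be the coefficients of $B$ in the coordinate $t$, defined as in \eqref{eq:B}. The next result is the genus $g$ form of the fact that the Eisenstein series of weight two is a $p$-adic modular form. The idea of detecting such objects by divisibility of expansion coefficients is due to Katz \cite{Katz2}; see also \cite{MazurTate}.

\begin{prop}\label{p:ordinary}
If $U$ is ordinary, then $\beta_{ml}\in\hat R$ for all $m,l$.
\end{prop}
\begin{proof}
The series $E_1=E\cdot(z_1-z_2)/(t_1-t_2)$ is a unit of $T_{(p)}[\![t_1,t_2]\!]$, and
\[
\sum\beta_{ml}t_1^{m-1}t_2^{l-1}=\partial_{t_1}\big(\partial_{t_2}E_1/E_1\big).
\]
So $\beta_{ml}\in mT_{(p)}$. The coefficient of $t_2^{l-1}dt_2$ in $B$ is a differential
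\[
\eta=\Big(l\,t^{-l-1}+\sum_{m\geq1}\beta_{ml}t^{m-1}\Big)dt
\]
on $C_K$ that is regular away from $x$. As $H^1(\Omega(x))=0$, there is a differential $\eta_0$ over $R$, regular away from $x$, with the same polar part. Then $\nu=\eta-\eta_0$ is holomorphic with Taylor coefficients in $T_{(p)}$, so $\nu\in H^0(C,\Omega)\otimes T_{(p)}$.

Let $\lambda_N$ send a differential to its coefficients of $t^{jp^N-1}dt$ for $1\leq j\leq2g-1$. Suppose that $\lambda_N$ kills a holomorphic differential at a geometric point of $\Spec\bar R$. The $N$-th power of the Cartier operator then takes this differential to one that vanishes to order $2g-1$ at $x$, and so to zero. By ordinarity the differential is zero. It follows that $\lambda_N\colon H^0(C,\Omega)\otimes\hat R\to\hat R^{2g-1}$ has a left inverse $\pi_N$. Since $\lambda_N(\eta)\equiv0\pmod{p^N}$,
\[
\nu=\pi_N\lambda_N(\nu)\equiv-\pi_N\lambda_N(\eta_0)\pmod{p^N}.
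\]
The right side is defined over $\hat R$, which is closed in $\hat T$. Letting $N$ grow shows that $\nu$, and with it $\eta$, is defined over $\hat R$.
\end{proof}

\subsection{Modularity of characters}

\begin{thm}\label{t:phi}
Suppose that $V$ is a Heisenberg algebra and $U$ is ordinary, or that $V$ is holomorphic and $U$ is small. There is a linear map $\phi\colon V\to\hat R[1/p]$ with $\phi(\bone)=1$ and
\begin{equation}\label{eq:phi}
f_V(v)=\phi(\Theta v)\qquad(v\in V).
\end{equation}
We have $f_V(V^\circ)\subseteq\hat A$. If $V$ is holomorphic, then $\phi$ takes values in $R[1/p]$. If $V$ contains an even boson, then $\phi$ takes its monomials into $\hat R$.
\end{thm}
\begin{proof}
For $S_{\alg}$, define $\phi$ by the right side of \eqref{eq:wick} with $\beta_{ml}$ in place of $B_{ml}$. Its values lie in $\hat R[1/p]$ by Proposition \ref{p:ordinary}. Comparing the expansions of $B$ in $z$ and in $t$ gives
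\begin{equation}\label{eq:BG}
B_{ml}=G_{ml}+\phi\big(\tilde h(-m)\tilde h(-l)\big).
\end{equation}
Substituting this in \eqref{eq:wick} and using Lemma \ref{l:theta} yields \eqref{eq:phi}. In rank $d$ we use $\phi^{\otimes d}$. Lemma \ref{l:cong}(a) shows that $f_V(V^\circ)\subseteq T$.

Now let $V$ be holomorphic and $v\in V^\circ$. Compute $Z_V(v)$ with dual bases of $V^\circ$. Each coefficient becomes a Laurent polynomial over $\ZZ_p$ when multiplied by a power of $\prod(w_a-w_{a'})$. So $Z_V(v)\in T$ and $Z_V(\bone)\in1+\fr$, and again $f_V(V^\circ)\subseteq T$.

We use three facts about coinvariants. The coinvariants of $V$ on $(C,x,t)$ form an invertible $R[1/p]$-module, which is a quotient of $R\otimes V$ and is compatible with base change \cite{DGT}. The change of coordinate from $z$ to $t$ acts on them through $\Theta$ \cite{FBZ}. The sewn functional $Z_V$ factors through the coinvariants of the Schottky curve with its coordinate $z$ \cite{DGT,Gui}; see also \cite{CC}. These facts are proved over $\mathbf C$, and they apply here because all the objects are defined over $\QQ$.

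As $Z_V(\bone)\neq0$, the class $[\bone]$ in the coinvariants is nonzero. It becomes a generator once we invert a suitable element of $R\setminus pR$. Define $\phi$ by $[v]=\phi(v)[\bone]$. Both sides of \eqref{eq:phi} are then functionals on the same one-dimensional space of coinvariants over $K$, and both send $\bone$ to $1$. So they agree.

In either case \eqref{eq:phi} shows that $f_V(V)\subseteq\hat A[1/p]$, and \eqref{eq:ball} gives $f_V(V^\circ)\subseteq\hat A$. For the last assertion, let $v$ be an even monomial. By Lemma \ref{l:theta}, $\Theta v-v$ is a combination of even monomials of smaller conformal weight, with coefficients in $\ZZ[b_3,b_4,\dots]$. Induction on the conformal weight gives $\phi(v)\in\hat T\cap\hat R[1/p]=\hat R$.
\end{proof}

Since $\hat A$ is complete, $f_V$ extends to a continuous $\hat R$-linear map $\hat f_V\colon\hat V(U)\to M_p(U)$. This proves Theorems \ref{t:main}(1) and \ref{t:hol}(1).

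\begin{proof}[Proof of Corollary \ref{c:verlinde}]
The reductions in question lie in $\bar A$, which is integral over $\bar R$. If $c$ is the central charge, then $\Theta\omega=\omega+\frac c2b_3\bone$. So $f_V(\omega)=\frac c2b_3+\phi(\omega)$, and $\phi(\omega)\in\hat T\cap\hat R[1/p]=\hat R$. It remains to find the degree of $b_3$ modulo $p$.

As $p\geq5$, we have $b_3\in A_1$. The extension $\Frac A_1/\Frac\bar R$ is separable of degree \eqref{eq:verlinde}, and its embeddings into an algebraic closure correspond to the dormant opers of level one on the generic curve. For each of them, $-6b_3$ is the value at $x$ of the associated projective connection in the coordinate $t$. Two distinct opers differ by a nonzero quadratic differential that does not depend on $x$. It does not vanish at the generic point $x$, so the conjugates of $b_3$ are distinct.
\end{proof}

\section{The image modulo $p$}\label{Smodp}

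\subsection{The coefficients of the developing map}
Fix an integer $s$ with $p^s\geq(2g-1)p$, and put $D=p^{(3g-3)s}$.

\begin{lem}\label{l:block}
Let $q=p^N$ with $N\geq1$, and let $n=jq$ with $2g-1\leq j<(2g-1)p$. The following hold in $\bar A$.
\begin{enumerate}
\item[(a)] For $n\leq i<n+q$, the element $b_i$ is an $\bar A_{<n}$-linear combination of $1$, $b_n$, $b_{n+1}$ and $b_{n+2}$.
\item[(b)] Each of $b_n,b_{n+1},b_{n+2}$ satisfies a monic equation of degree at most $D$ over $\bar A_{<n}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{p:modp}(b) we have $A_N\subseteq\bar A_{<n}$. Since $n+2<p^{N+s}$, the three elements in (b) lie in $A_{N+s}$, which is locally free of rank at most $D$ over $A_N$. So (b) follows from the Cayley--Hamilton theorem.

For (a), consider the universal bundle $P_N$ on the formal neighbourhood of $F^N(x)$, whose ring of functions is $A_N[\![t^q]\!]$. The frame trivializes the fibre at $t^q=0$. Extend this to the formal neighbourhood, which is possible because $\PGL_2$ is smooth. The section $\sigma$ becomes a series $y\in A_N[\![t]\!]$ with $y\equiv t\pmod{t^3}$. Write $t=\tau(y)$, where $\tau$ has coefficients in $A_N$.

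Over $\bar A$ the bundle $P_N$ descends along all further powers of Frobenius, so it is itself stratified. It thus has a second, horizontal, trivialization, which agrees with the first at $t^q=0$. In this trivialization $\sigma$ becomes $z$. The two trivializations differ by an element of $\PGL_2$ over the ring $\bar A[\![t^q]\!]=\bar A[\![z^q]\!]$ that is the identity at the origin. Therefore
\[
y=\frac{z+\xi_0+\xi_1z}{1-\xi_2z},\qquad \xi_e=\sum_{k\geq1}\xi_{e,k}z^{kq},\quad\xi_{e,k}\in\bar A .
\]
Let $y_k$ be the same expression with each $\xi_e$ truncated before its term in $z^{kq}$. Let $\Sigma_k$ be the $A_N$-algebra generated by the $\xi_{e,k'}$ with $k'<k$. Modulo $z^{(k+1)q}$ we have $y-y_k\equiv z^{kq}(\xi_{0,k}+\xi_{1,k}z+\xi_{2,k}z^2)$, and hence
\begin{equation}\label{eq:taylor}
t\equiv\tau(y_k)+\tau'(y_k)\,z^{kq}(\xi_{0,k}+\xi_{1,k}z+\xi_{2,k}z^2)\pmod{z^{(k+1)q}}.
\end{equation}
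The series $\tau(y_k)$ and $\tau'(y_k)=1+O(z)$ have coefficients in $\Sigma_k$. So the triples $(b_{kq},b_{kq+1},b_{kq+2})$ and $(\xi_{0,k},\xi_{1,k},\xi_{2,k})$ are related by a unitriangular affine substitution over $\Sigma_k$. Induction on $k$ shows that $\Sigma_j\subseteq\bar A_{<n}$. The case $k=j$ of \eqref{eq:taylor} now gives (a).
\end{proof}

\subsection{Isolating a matching}
Call a monomial of $S_{\alg}$ \emph{admissible} if it is even and all its indices are prime to $p$.

\begin{thm}\label{t:modp}
There is an integer $n_0$, depending only on $g$ and $p$, with the following property. Let $V$ and $U$ be as in Theorem \ref{t:phi}, and suppose that $V$ contains an even boson. Then $\bar A$ is generated as an $\bar A_{<n_0}$-module by the reductions of the characters $f_V(u)$ of admissible monomials $u$.
\end{thm}
\begin{proof}
Put $\kappa=18D+2$ and fix a power $q_0>4\kappa+2$ of $p$. Let $n_0<n_1<\cdots$ be the integers $jq$, where $q\geq q_0$ is a power of $p$ and $2g-1\leq j<(2g-1)p$. If $n_k=jq$ then $n_{k+1}=n_k+q$.

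Write $f$ for $f_V$ modulo $p$. Let $W_k$ be the $\bar A_{<n_0}$-module generated by the $f(u)$, where $u$ is admissible with all indices less than $n_k/2-\kappa-1$. We prove by induction that
\[
\bar A_{<n_k}\subseteq W_k .
\]
For $k=0$ this holds because $f(\bone)=1$. Assume it for $k$, and write $n=n_k=jq$.

Let $\cF_r$ be the $\bar A_{<n}$-span of the monomials of degree at most $r$ in $b_n,b_{n+1},b_{n+2}$, and let $\cF_{-1}=0$. By Lemma \ref{l:block} we have $\cF_{3D}=\bar A_{<n+q}$. If $m+l+1<n+q$, then $G_{ml}$ has weight less than $2(n-1)$. So each of its monomials contains at most one factor $b_i$ with $i\geq n$. From \eqref{eq:G} and Lemma \ref{l:block}(a) we obtain
\begin{align}
G_{ml}&\in\cF_0 &&\text{if }m+l+1<n,\label{eq:G0}\\
G_{ml}&\in\cF_1 &&\text{if }m+l+1<n+q,\label{eq:G1}\\
G_{ml}&\in ml\,b_{n+e}+\cF_0+\sum_{0\leq e'<e}\cF_0\,b_{n+e'} &&\text{if }m+l+1=n+e,\ 0\leq e\leq2.\label{eq:G2}
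\end{align}
Call a pair of indices $m,l$ \emph{large} if $m+l+1\geq n$.

Let $r\leq3D$ and $\epsilon_1,\dots,\epsilon_r\in\{0,1,2\}$. For $1\leq i\leq r$ choose
\[
m_i\in\lfloor n/2\rfloor-6i+\{0,1,2\},\qquad l_i=n-1+\epsilon_i-m_i,
\]
in such a way that $p\nmid m_il_i$. This is possible because each of the two conditions excludes at most one of the three values. Put
\[
v=\prod_{i=1}^rh(-m_i)h(-l_i).
\]
All indices of $v$ lie within $\kappa$ of $n/2$. The only perfect matching of these indices into large pairs is the one that pairs each $m_i$ with $l_i$. Indeed, for $i<r$ we have $m_r+m_i+1<n$ and
\[
m_r+l_i+1=n+\epsilon_i-(m_i-m_r)<n .
\]
So $m_r$ must be paired with $l_r$, and we continue downwards.

Let $u$ be one of the monomials that define $W_k$. Since $q>4\kappa+2$, the product $vu$ is one of the monomials that define $W_{k+1}$. Expand $f(vu)=\phi(\Theta(vu))$ by Lemma \ref{l:theta}. All indices are less than $n$, and $\phi$ takes even monomials into $\hat R$, so the unmatched indices contribute a factor in $\cF_0$. No pair that contains an index of $u$ is large. By \eqref{eq:G0} and \eqref{eq:G1}, a partial matching with fewer than $r$ large pairs contributes an element of $\cF_{r-1}$. The other partial matchings consist of the pairs $\{m_i,l_i\}$ together with an arbitrary partial matching of the indices of $u$. Therefore
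\begin{equation}\label{eq:isolate}
f(vu)\equiv f(u)\prod_{i=1}^rG_{m_il_i}\pmod{\cF_{r-1}}.
\end{equation}

We now show that $\cF_r\subseteq W_{k+1}$ for $r\leq 3D$, by induction on $r$. Suppose that $\cF_{r-1}\subseteq W_{k+1}$. As $\cF_0\subseteq W_k$, the congruence \eqref{eq:isolate} gives $\cF_0\prod G_{m_il_i}\subseteq W_{k+1}$. By \eqref{eq:G2}, the product $\prod G_{m_il_i}$ is a unit times $\prod b_{n+\epsilon_i}$, modulo $\cF_{r-1}$ and $\cF_0$-multiples of monomials of degree $r$ with a smaller value of $\sum\epsilon_i$. Induction on $\sum\epsilon_i$ gives $\cF_r\subseteq W_{k+1}$. The case $r=3D$ completes the induction on $k$.
\end{proof}

\section{Surjectivity of the character map}\label{Ssurj}
Let $L$ be the $p$-adic completion of the free $\hat R$-module on the admissible monomials. We will use that a $\ZZ_p$-linear map $L^M\to\hat A$ is surjective if it is surjective modulo $p$. This follows by successive approximation.

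\subsection{Modes of index divisible by $p$}
In this subsection and the next, $V=S_{\alg}$ and $U$ is ordinary. In view of Theorem \ref{t:modp}, we need states that multiply characters by elements of $\bar A_{<n_0}$. They come from the Frobenius congruence of Lemma \ref{l:cong}(b). A congruence of a similar kind for Lambert series is used, in a different way, in \cite{BFMN}.

\begin{lem}\label{l:decouple}
Let $I$ be a finite set of positive integers, and for $k\in I$ let $m_k,l_k$ be positive integers prime to $p$. Put
\[
v=\prod_{k\in I}p^{-k}\,h(-p^km_k)\,h(-p^kl_k).
\]
Then for every admissible monomial $u$ we have $f(vu)\in\hat A$ and
\[
f(vu)\equiv f(u)\prod_{k\in I}B_{m_kl_k}^{p^k}\pmod{p\hat A}.
\]
\end{lem}
\begin{proof}
Apply \eqref{eq:wick}. By Lemma \ref{l:cong}(a), a pair of indices with $p$-adic valuations $k$ and $k'$ contributes a factor divisible by $p^{\max(k,k')}$. We have $\max(k,k')\geq(k+k')/2$, with equality only if $k=k'$. The valuations of all the indices of $vu$ add up to $2\sum_{k\in I}k$. So every matching contributes a multiple of $p^{\sum k}$, and it contributes a multiple of $p^{1+\sum k}$ unless it only pairs indices of equal valuation.

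In the remaining matchings $p^km_k$ is paired with $p^kl_k$ for every $k$, and the indices of $u$ are paired among themselves. Lemma \ref{l:cong}(b) now gives the congruence in $T$. By \eqref{eq:ball} it holds in $\hat A$.
\end{proof}

\subsection{Completion of the proof in rank one}
\begin{proof}[Proof of Theorem \ref{t:main}(2)]
The algebra $\bar A_{<n_0}$ is contained in some $A_N$, so it is finite and generically \'etale over $\bar R$. On a small chart it is therefore finite \'etale, say of rank $r+1$.

Let $\Pi$ be the finite set of pairs $(m,l)$ with $p\nmid ml$ and $m+l+1<n_0$. Every $i$ with $3\leq i<n_0$ equals $m+l+1$ for some $(m,l)\in\Pi$: take $(1,i-2)$, or $(2,i-3)$ if $p\mid i-2$. By \eqref{eq:G} and \eqref{eq:BG}, the reduction of $B_{ml}$ lies in $ml\,b_i+\bar A_{<i}$. So the $B_{ml}$ with $(m,l)\in\Pi$ generate the $\bar R$-algebra $\bar A_{<n_0}$.

Let $v_1,\dots,v_M$ be all the states of Lemma \ref{l:decouple} with $I\subseteq\{1,\dots,r\}$ and $(m_k,l_k)\in\Pi$. Let $\mu_1,\dots,\mu_M\in\bar A_{<n_0}$ be the corresponding products $\prod_{k\in I}B_{m_kl_k}^{p^k}$. We claim that the $\mu_i$ span $\bar A_{<n_0}$ over $\bar R$.

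By Nakayama's lemma we may check this on a geometric fibre, which consists of $r+1$ reduced points $\sigma_0,\dots,\sigma_r$. For each $1\leq k\leq r$, some $B_{m_kl_k}$ with $(m_k,l_k)\in\Pi$ takes different values at $\sigma_0$ and $\sigma_k$. The same is then true of its $p^k$-th power. The function
\[
\prod_{k=1}^r\Big(B_{m_kl_k}^{p^k}-B_{m_kl_k}(\sigma_k)^{p^k}\Big)
\]
is a linear combination of the $\mu_i$, and its support is $\{\sigma_0\}$. As $\sigma_0$ is arbitrary, the claim follows.

By Lemma \ref{l:decouple} and continuity, the rule
\[
(u_1,\dots,u_M)\longmapsto\hat f(v_1u_1+\cdots+v_Mu_M)
\]
defines a map $L^M\to\hat A$, whose reduction modulo $p$ is $\sum\mu_i\hat f(u_i)$. That reduction is surjective by the claim and Theorem \ref{t:modp}. Hence the map is surjective, and inverting $p$ proves the theorem. More precisely, every element of $M_p^\circ(U)$ is the character of a state of norm at most $p^{r(r+1)/2}$.
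\end{proof}

\subsection{Tensor products}
For a tensor product the missing multipliers can be taken from the second factor, and no \'etaleness is needed.

\begin{lem}\label{l:classical}
Let $V$ and $U$ be as in Theorem \ref{t:phi}, and suppose that $V$ contains an even boson. Then every polynomial in the $b_i$ with coefficients in $\hat R[1/p]$ is the character of a state of $\hat R\otimes V$.
\end{lem}
\begin{proof}
Regard the $b_i$ as indeterminates. If $v\in S^+_{\alg}$ has conformal weight $k$, then $\phi(\Theta v)$ is the sum of the homogeneous polynomial $(\bone,\Theta v)$ of weight $k$ and terms of lower weight. By induction on $k$, it suffices to obtain every homogeneous polynomial over $\QQ_p$ in the form $(\bone,\Theta v)$.

Up to a nonzero rational factor, the coefficient of $e_{n_1}\cdots e_{n_r}$ in $(\bone,\Theta v)$ is the pairing of $v$ with the symmetrization of $L(-n_1)\cdots L(-n_r)\bone$. Here the $L(-n)$ are the Virasoro modes of $S^+_{\alg}$ and all $n_i\geq2$. These vectors form a basis of the vacuum Virasoro module of central charge one. That module is irreducible \cite{Wang}, so they are linearly independent in $S^+_{\alg}$. The invariant form on $S^+_{\alg}$ is nondegenerate, so the pairings can be prescribed freely.
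\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main}(3) and \ref{t:hol}(2)]
In each case the VOA has the form $V\otimes V'$, where both factors contain an even boson and satisfy Theorem \ref{t:phi} on $U$. Choose monomials $\mu_1,\dots,\mu_M$ in the $b_i$ whose reductions span the finite $\bar R$-module $\bar A_{<n_0}$. By Theorem \ref{t:modp} and successive approximation, every element of $\hat A$ has the form $\sum\mu_i\hat f_V(u_i)$ with $u_i\in L$. By Lemma \ref{l:classical} we can write $\mu_i=\hat f_{V'}(v_i)$ with $v_i\in\hat R\otimes V'$. The given element is then the character of $\sum u_i\otimes v_i$.
\end{proof}

\end{document}
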